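\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Equilibria for a game call with unknown return]{Nash equilibria for a game call option with an arbitrary prior on the return}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the perpetual game call option on an asset whose return is observed by neither player. For a two-point prior, De Angelis, Gensbittel and Villeneuve proved that the hitting times of the stopping sets form a Nash equilibrium under certain restrictions on the parameters. For all parameters and every prior on the real line, we give an explicit necessary and sufficient condition for this to hold at every initial price. When the condition fails, a path-dependent exercise rule may still give an equilibrium in pure strategies. It always does if the penalty is smaller than the strike, except in one resonant case. For the two-point prior we characterise existence of an equilibrium for all parameters and all initial states.
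\end{abstract}

\maketitle

\section{Introduction}

A game option \cite{Kifer} is an American option that the seller may cancel on paying a penalty. Its valuation is a zero-sum Dynkin game. Motivated by real options, De Angelis, Gensbittel and Villeneuve \cite{DGV} studied the perpetual game call when the players must learn the drift of the asset from its price. In this paper we determine when that game has a Nash equilibrium, and we allow any prior distribution for the drift.

Fix $r,\sigma,K,\eps_0>0$. Under a probability $\PP$ the price follows
\[
dS_t=(r-\tilde\delta)S_t\,dt+\sigma S_t\,dB_t,\qquad S_0=x>0,
\]
where $B$ is a Brownian motion and the dividend rate $\tilde\delta$ is an independent real random variable with law $\mu$. No moment condition is imposed on $\mu$, and we put $p:=\mu(\{0\})$. The model of \cite{DGV} is the \emph{two-point prior}, with $\mu(\{\delta_0\})=y=1-p$ for some $\delta_0>0$. Let $G_1(s)=(s-K)^+$ and $G_2=G_1+\eps_0$. The buyer maximises over $\tau$, and the seller minimises over $\gamma$, the payoff
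\begin{equation}\label{payoff}
M(\tau,\gamma)=\EE^\PP\big[e^{-r\tau}G_1(S_\tau)\ind{\tau\le\gamma}+e^{-r\gamma}G_2(S_\gamma)\ind{\gamma<\tau}\big].
\end{equation}
Here $\tau,\gamma$ are stopping times of the augmented filtration of $S$, and nothing is paid if both are infinite. The value is denoted by $V=V(x,\mu)$. A pair $(\tau',\gamma')$ is a \emph{saddle point}, or Nash equilibrium, if $M(\tau,\gamma')\le M(\tau',\gamma')\le M(\tau',\gamma)$ for all $\tau,\gamma$.

Let us review what is known. Write $\tau_*$ and $\gamma_*$ for the first times at which the value meets $G_1$ and $G_2$. They form a saddle point under integrability conditions \cite{LM,EP} that fail here. When the drift is known, the game is solved in \cite{EV,Em,YYZ}, and \cite[Thm.~4.5]{EV} characterises optimality of $(\tau_*,\gamma_*)$ for one-dimensional diffusions. For the two-point prior, \cite[Thm.~3.2]{DGV} gives the value and the optimality of $\gamma_*$. Propositions 7.3 and 7.6 of that paper show that $(\tau_*,\gamma_*)$ is a saddle point if
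\begin{equation}\label{old}
\delta_0<\sigma^2,\qquad r>\frac{\delta_0(\delta_0+\sigma^2)}{2\sigma^2},\qquad r\ne\frac{\delta_0+\sigma^2}{2}.
\end{equation}
We know of no later improvement of \eqref{old}. General priors are left open in \cite[Sec.~8]{DGV}.

We show that the exact threshold for $r$ is $r_c(\delta_0)$, where
\begin{equation}\label{rc}
r_c(\delta):=\frac{(\delta+\sigma^2)^2}{2\sigma^2}-\sigma^2 .
\end{equation}
For the two-point prior, $(\tau_*,\gamma_*)$ is a saddle point at every initial state if and only if $r\ge r_c(\delta_0)$ and we are not in the resonant case $r=\sigma^2=\delta_0$. When $\delta_0<\sigma^2$ this lowers the bound in \eqref{old} by $(\sigma^2-\delta_0)/2$. Theorem \ref{T1} gives the necessary and sufficient condition for an arbitrary prior. At the threshold it takes the form of an integral test.

Without integrability, however, $(\tau_*,\gamma_*)$ is not the only candidate for an equilibrium. Take $\tilde\delta=0$ and $\eps_0<K\le x$. Then $\tau_*=\infty$, which guarantees nothing, whereas a large deterministic time $T$ guarantees $x-\max(Ke^{-rT},K-\eps_0)=G_2(x)$ and is optimal. In general the buyer can keep track of what the seller has lost by not cancelling, and exercise as soon as this covers the cost of exercising too early. We prove that this rule is optimal whenever any rule is. It yields an equilibrium for every prior without an atom at zero, for instance a Gaussian one. If $\eps_0<K$ it does so for every prior outside resonance (Theorem \ref{T2}). For the two-point prior we obtain a complete classification (Theorem \ref{T3}), which includes cases with $\eps_0<K$ and no equilibrium.

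Some of our tools have precedents. A change of measure is proposed in \cite[Sec.~8]{DGV}; we use a different one, in the spirit of \cite{BL}. The loss of value at infinity plays the role of the default term of \cite{BKX} for American calls. Our exercise rule is a break-even time of the kind met in the hedging of game options \cite{KNR}, and first times of increase of the reflecting processes are used as strategies in, e.g., \cite{KR}. The value process is obtained by localising \cite{HH}, and we claim no novelty for that step.

Section \ref{s2} introduces the reference measure and Section \ref{s3} proves an abstract criterion for equilibrium. Sections \ref{s4} and \ref{s5} contain the estimates that make it explicit. The main theorems are in Sections \ref{s6} and \ref{s7}, and Section \ref{s8} says what remains open. Two technical proofs are deferred to the Appendix.

\section{Dynamics of the asset under a reference measure}\label{s2}

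Define $W$ by $S_t=x\exp(\sigma W_t+(r+\sigma^2/2)t)$. We regard $W$ as the canonical process and let $\QQ$ be Wiener measure. Given $\tilde\delta=\delta$, under $\PP$ the process $W$ is a Brownian motion with drift $-(\sigma+\delta/\sigma)$. Set
\[
\ell^\delta_t:=\exp\Big(-\frac\delta\sigma W_t-\Big(\delta+\frac{\delta^2}{2\sigma^2}\Big)t\Big),\qquad L^\pm_t:=\int_{\{\pm\delta>0\}}\ell_t^\delta\,\mu(d\delta),
\]
\[
L_t:=p+L^+_t+L^-_t,\qquad \Gamma_t:=xL_t/S_t .
\]
By Girsanov's theorem the law of $W$ under $\PP$ has density $\Lambda_t:=e^{rt}\Gamma_t$ with respect to $\QQ$ up to time $t$. Thus $\Lambda$ is a positive continuous $\QQ$-martingale. By Bayes' formula the posterior law of $\tilde\delta$ is $\mu_t(d\delta):=\ell^\delta_t\mu(d\delta)/L_t$. Each $e^{\delta t}\ell_t^\delta$ is a $\QQ$-martingale, so $L^+$ is a supermartingale.

Every stopping time has a version in the raw right-continuous filtration. Locally equivalent measures identify the same such versions, so we may take stopping times in the $\QQ$-augmented filtration $(\CF_t)$ of $W$. \emph{From now on $\EE$, $\EE_t:=\EE[\,\cdot\,|\CF_t]$, martingale properties and ``a.s.'' refer to $\QQ$. A process evaluated at an infinite time is zero.} With $H^i:=\Gamma G_i(S)$ and $C_0:=K+\eps_0$ we have
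\begin{equation}\label{H}
M(\tau,\gamma)=\EE\big[H^1_\tau\ind{\tau\le\gamma}+H^2_\gamma\ind{\gamma<\tau}\big],\qquad H^2-H^1=\eps_0\Gamma,\qquad |H^i-xL|\le C_0\Gamma .
\end{equation}
Almost surely $S_t\to\infty$ and $\Gamma_t\to0$. Let $\rho_n:=n\wedge\inf\{t:H^2_t\ge n\}$. The processes $H^i,\Gamma,L$ are bounded on $[0,\rho_n]$. For each $t$ we have $\EE\Gamma_{\rho_n}\le\EE[\Lambda_te^{-r(t\wedge\rho_n)}]\to e^{-rt}$, hence
\begin{equation}\label{Gam}
\lim_{n\to\infty}\EE\Gamma_{\rho_n}=0 .
\end{equation}

The first lemma says that only the atom at zero can carry value to infinity.

\begin{lem}\label{leak}
If $\eta$ is a stopping time with $\sup_n\EE L_{\eta\wedge\rho_n}<\infty$, then
\[
\lim_{n\to\infty}\EE[L_{\rho_n}\ind{\rho_n<\eta}]=p\,\QQ(\eta=\infty).
\]
\end{lem}
\begin{proof}
Let $\EE^\delta$ be the expectation under which $W$ has drift $-\delta/\sigma$. By local equivalence $\rho_n\to\infty$ under this law too, and
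\[
\EE[L_{\rho_n}\ind{\rho_n<\eta}]=\int\EE^\delta[e^{-\delta\rho_n}\ind{\rho_n<\eta}]\,\mu(d\delta).
\]
The contribution of $\{\delta>0\}$ tends to $0$ and that of $\{0\}$ tends to $p\,\QQ(\eta=\infty)$. By hypothesis and monotone convergence, $\int_{\{\delta<0\}}\EE^\delta[\sup_ne^{|\delta|(\eta\wedge\rho_n)}]\mu(d\delta)<\infty$. So on $\{\delta<0\}$ the time $\eta$ is finite almost everywhere and $e^{|\delta|\eta}$ is an integrable majorant. This contribution tends to $0$ by dominated convergence.
\end{proof}

\begin{lem}\label{conc}
There are constants $0<\alpha<m$ such that a.s., for every $T$, as $t\to\infty$,
\[
\int_{(-\infty,0)\setminus[-m,-\alpha]}e^{T|\delta|}\mu_t(d\delta)=o\big(\mu_t([-m,-\alpha])\big),\qquad \mu_t((m,\infty))=o\big(\mu_t([\alpha,m])\big).
\]
(Both sides vanish if $\mu$ does not charge the half-line concerned.)
\end{lem}
\begin{proof}
The measure $\mu_t$ is proportional to $\exp(-t(\delta-z_t)^2/2\sigma^2)\mu(d\delta)$, where $z_t=-\sigma^2-\sigma W_t/t\to-\sigma^2$. Suppose that $\mu(E')>0$ and $\inf_E|\delta+\sigma^2|>\sup_{E'}|\delta+\sigma^2|$. There is $c'>0$ such that, for large $t$, we have $(\delta-z_t)^2-(\delta'-z_t)^2\ge c'(1+|\delta|)$ on $E\times E'$. Hence $\int_Ee^{T|\delta|}d\mu_t=o(\mu_t(E'))$.

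In each open half-line charged by $\mu$ choose a compact set $E'$ of positive mass, taking the negative one inside $(-\sigma^2,0)$ if that interval is charged. For $m$ large and $\alpha$ small, the estimate applies to $(m,\infty)$, $(-\infty,-m)$ and $(-\alpha,0)$ whenever these sets are not null.
\end{proof}

\section{The value and a criterion for equilibrium}\label{s3}

The next proposition is proved in Appendix \ref{appA}.

\begin{pro}\label{refl}
There is a unique process $U=N+A^+-A^-$ with $H^1\le U\le H^2$, where $N$ is a continuous local martingale and $A^\pm$ are adapted, continuous, non-decreasing, null at zero, and
\[
\int_0^\infty(H^2-U)\,dA^+=\int_0^\infty(U-H^1)\,dA^-=0 .
\]
Every continuous submartingale $Z\le H^2$ satisfies $Z\le U$. Every continuous supermartingale $Z\ge H^1$ satisfies $Z\ge U$.
\end{pro}

We introduce the stopping times
\begin{align*}
\tau_*&:=\inf\{t:U_t=H^1_t\},&\gamma_*&:=\inf\{t:U_t=H^2_t\},\\
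\hat\tau&:=\inf\{t:N_t\le H^1_t\},&\bar\gamma&:=\inf\{t:A^+_t>0\}.
\end{align*}
On $[0,\tau_*]$ we have $N=U-A^+$. So $\hat\tau$ is the first time at which $U-H^1\le A^+$, which is the rule described in the Introduction. Moreover
\begin{equation}\label{band}
\tau_*\wedge\bar\gamma\le\hat\tau\le\tau_*,\qquad H^1\le N\le H^2\ \text{ on }[0,\hat\tau],\qquad N_{\hat\tau}=H^1_{\hat\tau}.
\end{equation}
On $\{\hat\tau=\infty\}$ we have $A^+_t\le\eps_0\Gamma_t\to0$, so $A^+\equiv0$. Therefore
\begin{equation}\label{never}
\{\hat\tau=\infty\}=\{\tau_*=\bar\gamma=\infty\}\quad\text{a.s.}
\end{equation}

\begin{thm}\label{crit}
The game has value $V=U_0$, and $\gamma_*$ is optimal for the seller. The following are equivalent:
\begin{itemize}
\item[(i)] a saddle point exists;
\item[(ii)] $(\hat\tau,\gamma_*)$ is a saddle point;
\item[(iii)] $p\,\QQ(\hat\tau=\infty)=0$.
\end{itemize}
\end{thm}
\begin{proof}
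Stopped at $\gamma_*$, the process $U$ is a non-negative supermartingale. Hence $M(\tau,\gamma_*)\le\EE U_{\tau\wedge\gamma_*}\le U_0$ for all $\tau$. Stopped at $\hat\tau\wedge\rho_n$, the process $N$ is a bounded martingale, and \eqref{band} gives $M(\hat\tau\wedge\rho_n,\gamma)\ge U_0-\eps_0\EE\Gamma_{\rho_n}$ for all $\gamma$. With \eqref{Gam} this proves the first assertion.

Let $\eta\le\hat\tau$ be a stopping time. Then $V=\EE[N_\eta\ind{\eta\le\rho_n}]+\EE[N_{\rho_n}\ind{\rho_n<\eta}]$. By \eqref{H} and \eqref{band} we have $|N-xL|\le C_0\Gamma$ on $[0,\eta]$, so $x\EE L_{\eta\wedge\rho_n}\le V+C_0$. Lemma \ref{leak} and \eqref{Gam} now yield
\begin{equation}\label{default}
\EE N_\eta=V-xp\,\QQ(\eta=\infty).
\end{equation}
Under (iii) we get $M(\hat\tau,\gamma)\ge\EE N_{\hat\tau\wedge\gamma}=V$ for every $\gamma$, which gives (ii). Clearly (ii) implies (i).

Suppose that (iii) fails. Put $\theta:=\tau_*\wedge\bar\gamma$ and let $\tau$ be any stopping time. Stopped at $\bar\gamma$, the process $U$ is a non-negative supermartingale. Also $U_{\bar\gamma}=H^2_{\bar\gamma}$, and $U=N$ on $[0,\theta]$. By optional sampling and \eqref{default},
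\begin{align*}
M(\tau,\bar\gamma)&\le\EE U_{\tau\wedge\bar\gamma}-\EE[(U-H^1)_\tau\ind{\tau<\theta}]\\
&\le V-xp\,\QQ(\tau\wedge\theta=\infty)-\EE[(U-H^1)_\tau\ind{\tau<\theta}].
\end{align*}
The event $\{\theta=\infty\}$ has positive probability by \eqref{never}. On it, either $\tau=\infty$ or $(U-H^1)_\tau>0$. Thus $M(\tau,\bar\gamma)<V$ for every $\tau$, and (i) fails.
\end{proof}

\begin{rem}
The same $\bar\gamma$ works against every $\tau$. So when (iii) fails there is no equilibrium in randomised stopping times either.
\end{rem}

Conditionally on $\CF_t$, the processes $H^i_{t+\cdot}/\Gamma_t$ are the payoffs for the data $(S_t,\mu_t)$ and the Brownian motion $W_{t+\cdot}-W_t$. Uniqueness in Proposition \ref{refl} gives
\begin{equation}\label{markov}
U_t=\Gamma_tV(S_t,\mu_t)\quad\text{a.s., for each }t .
\end{equation}
For the two-point prior $V$ is continuous \cite[Lemma 3.1]{DGV}, so $\tau_*$ and $\gamma_*$ are the hitting times considered in \cite{DGV}.

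\section{Bounds on the stopping regions}\label{s4}

We locate the stopping regions by means of the process
\[
\Pi_t:=S_t\,\mu_t(\RR\setminus\{0\})=S_t(L_t-p)/L_t .
\]
Let $\beta(\delta)$ be the positive root of $\frac12\sigma^2\beta(\beta-1)+(r-\delta)\beta=r$. Then $\beta(\delta)-1$ has the sign of $\delta$. If $T_b$ is the hitting time of a level $b\ge x$ by $S$, then $\EE^\PP[e^{-rT_b}|\tilde\delta]=(x/b)^{\beta(\tilde\delta)}$. By exercising at $T_{K+\eps_0}$ the buyer receives at least $\eps_0$ no later than that time. Hence
\begin{equation}\label{low}
V\ge\eps_0\int\Big(\frac x{K+\eps_0}\Big)^{\beta(\delta)}\mu(d\delta)\qquad\text{for }x\le K+\eps_0 .
\end{equation}

\begin{lem}\label{buyer}
\begin{itemize}
\item[(i)] If $p>0$, then $\Pi_{\tau_*}\ge K\wedge\eps_0$ on $\{\tau_*<\infty\}$.
\item[(ii)] On $\{0<\tau_*<\infty,\ S_{\tau_*}>K\}$ we have $L^-_{\tau_*}\le1$.
\end{itemize}
\end{lem}
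\begin{proof}
(i) Let $\kappa^+=(K-\eps_0)^+$ and $Z:=xp\,(1-\kappa^+/(S\vee K))>0$. Since $1/S$ is a supermartingale, $Z$ is a submartingale. Since $L\ge p$, we have $Z\le H^2$, and so $Z\le U$. Where $U=H^1$ we therefore have $S>K$ and $L(S-K)\ge p(S-\kappa^+)$. This gives $S(L-p)\ge(K-\kappa^+)L$, as required.

(ii) Let $D_t:=\int\delta\,\ell^\delta_t\,\mu(d\delta)$, which is continuous for $t>0$. Where $S>K$, the process $H^1=xL-K\Gamma$ has drift $rK\Gamma-xD$. Suppose that $D_{\tau_*}<0$ on a non-null part of the given event. There, $A^+$ is constant on a stochastic interval after $\tau_*$, and $U-H^1$ is a non-negative local supermartingale which starts from $0$ and has strictly decreasing finite variation part. This is impossible, so $D_{\tau_*}\ge0$.

Put $t=\tau_*$ and write $L_t=\mathsf L(t,W_t)$. The function $\mathsf L(t,\cdot)$ is convex, with derivative $-D_t/\sigma\le0$ at $W_t$. If $W_t\ge-\sigma t$, then
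\[
L_t\le\mathsf L(t,-\sigma t)=\int e^{-\delta^2t/2\sigma^2}\mu(d\delta)\le1 .
\]
If $W_t<-\sigma t$, then $\ell^\delta_t\le1$ for all $\delta<0$.
\end{proof}

\begin{lem}\label{seller}
\begin{itemize}
\item[(i)] If $\eps_0>K$, there is $c_0=c_0(K,\eps_0)>0$ such that $\Pi_t\ge c_0$ whenever $U_t=H^2_t$.
\item[(ii)] If $\eps_0\ge K$ and $\mu((-\infty,0))=0$, then $\bar\gamma=\infty$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If $x<K$, cancelling at $T_K$ gives $V\le\eps_0\int(x/K)^{\beta(\delta)}\mu(d\delta)$, which is less than $G_2(x)$. If $x\ge K$, let $\gamma=T_{\lambda x}$ with $\lambda=2\eps_0/(\eps_0-K)$. The discounted payoff is at most $e^{-r(\tau\wedge\gamma)}S_{\tau\wedge\gamma}+\eps_0e^{-r\gamma}$. Its $\PP$-expectation given $\tilde\delta$ is at most $x+\eps_0/\lambda$ if $\tilde\delta\ge0$, and at most $\lambda x+\eps_0$ otherwise. Thus
\[
V\le G_2(x)-\tfrac12(\eps_0-K)+(\lambda+\eps_0/K)\Pi_0 .
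\]
By \eqref{markov} both bounds hold along the paths at rational times, and by continuity at all times. The claim follows.

(ii) Here $xL$ is a supermartingale between $H^1$ and $H^2$, so $X:=xL-U\ge0$ and $\{U=H^2\}\subset\{X=0\}$. By Tanaka's formula the finite variation part of $X$ induces a non-negative measure on $\{X=0\}$. On $\{U=H^2\}$ this measure is at most $-dA^+$. Hence $A^+\equiv0$.
\end{proof}

\section{Long-time behaviour}\label{s5}

\emph{Throughout this section $p>0$.} Recall \eqref{rc} and set
\[
R^\delta_t:=\frac{S_t\ell^\delta_t}{x}=\exp\Big(\Big(\sigma-\frac\delta\sigma\Big)W_t-(r_c(\delta)-r)t\Big),\qquad \pi_t:=\int_{\{\delta\ne0\}}R_t^\delta\,\mu(d\delta).
\]
The process $\pi$ is continuous and does not depend on $x$. We have
\begin{equation}\label{pi}
L_t=p+x\pi_t/S_t,\qquad \Pi_t=x\pi_t/L_t\le x\pi^*/p,\qquad\text{where }\pi^*:=\sup_t\pi_t .
\end{equation}
The roots of $r_c(\delta)=r$ are
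\[
\delta_\pm:=-\sigma^2\pm\sigma\sqrt{2(r+\sigma^2)},\qquad\delta_-<0<\delta_+ .
\]
Let $J_-=(-\infty,\delta_-]$, $J_+=[\delta_+,\infty)$ and $v_\pm=\sigma-\delta_\pm/\sigma$. Then $v_->0$, while $v_+=0$ exactly when $r=\sigma^2$, in which case $\delta_+=\sigma^2$. Define
\begin{gather*}
h_\pm(t):=-\ln\int_{J_\pm}e^{-(r_c(\delta)-r)t}\mu(d\delta),\qquad\phi_\pm(t):=\frac{h_\pm(t)}{|v_\pm|\sqrt t},\\
I_\pm:=\int_1^\infty(1+\phi_\pm(t))\,e^{-\phi_\pm(t)^2/2}\,\frac{dt}t ,
\end{gather*}
with $I_\pm:=0$ if $\mu(J_\pm)=0$ or $v_\pm=0$. The condition that governs our results is
\begin{equation}\tag{C}\label{C}
\mu\big((\delta_-,\delta_+)\setminus\{0\}\big)>0\qquad\text{or}\qquad I_-+I_+=\infty .
\end{equation}
It involves only $r$, $\sigma$ and $\mu$.

\begin{rem}
If $\delta_\pm$ is not in the support of $\mu$, then $h_\pm$ grows linearly and $I_\pm<\infty$. Otherwise the outcome depends on the mass near $\delta_\pm$. For instance, let $r\ne\sigma^2$. Then $I_+=\infty$ if $\mu([\delta_+,\delta_++u])\ge e^{-C/u}$ for small $u$, and $I_+<\infty$ if this mass is at most $\exp(-u^{-b})$ for small $u$, with $b>1$.
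\end{rem}

We need a version of the Kolmogorov--Petrovsky--Erd\H os test in which $g(t)/\sqrt t$ is not assumed monotone. It is proved in Appendix \ref{appB}.

\begin{lem}\label{test}
Let $g:[1,\infty)\to(0,\infty)$ be non-decreasing, with $g(t)/t$ non-increasing. Put $\phi=g/\sqrt t$ and $I=\int_1^\infty(1+\phi)e^{-\phi^2/2}dt/t$. Almost surely,
\begin{align*}
\lim_{t\to\infty}\big(W_t-(1-t^{-1/3})g(t)\big)&=-\infty\quad\text{if }I<\infty,\\
\limsup_{t\to\infty}\big(W_t-(1+t^{-1/3})g(t)\big)&=+\infty\quad\text{if }I=\infty .
\end{align*}
\end{lem}

Let $\nu_t$ be the restriction of $S_t\mu_t$ to $\RR\setminus\{0\}$. Thus $\nu_t(d\delta)=xR^\delta_t\mu(d\delta)/L_t$, and its total mass is $\Pi_t$. Put
\begin{equation}\label{c}
c:=\frac{x\,\mu(\{\sigma^2\})}{p}\,\ind{r=\sigma^2}.
\end{equation}

\begin{pro}\label{dich}
\begin{itemize}
\item[(i)] If \eqref{C} holds, there is a compact set $F\subset\RR\setminus\{0\}$ such that $\limsup_{t\to\infty}\int_FR^\delta_t\,\mu(d\delta)=\infty$ a.s.
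\item[(ii)] If \eqref{C} fails, then a.s.\ $\pi^*<\infty$, $\nu_t(\{\sigma^2\})\to c$ and $\Pi_t\to c$.
\end{itemize}
\end{pro}
\begin{proof}
On compact subsets of $(\delta_-,\delta_+)$ we have $R^\delta_t\to\infty$ uniformly. This proves (i) if $\mu$ charges $(\delta_-,\delta_+)\setminus\{0\}$, so assume that it does not.

Fix a sign with $\mu(J_\pm)>0$ and drop it from $J,h,v,I$. The function $h$ is positive and non-decreasing, and it is concave by H\"older's inequality. On $J$ we have $r_c(\delta)-r\ge|\delta-\delta_\pm|$. Also $|W_t|\le\sigma t^{2/3}$ for large $t$. For such $t$, the logarithm of $\int_JR^\delta_t\,d\mu$ lies between $vW_t-h(t+t^{2/3})$ and $vW_t-h(t-t^{2/3})$. By concavity,
\[
vW_t-(1+t^{-1/3})h(t)\le\ln\int_JR^\delta_t\,\mu(d\delta)\le vW_t-(1-t^{-1/3})h(t).
\]
If $v\ne0$, apply Lemma \ref{test} to $\pm W$ and $g=h/|v|$. The integral over $J$ tends to $0$ if $I<\infty$ and is unbounded if $I=\infty$. In the second case Lemma \ref{conc} lets us replace $J$ by a compact set not containing $0$, which proves (i). If $v=0$, the integral tends to $e^{-h(\infty)}=\mu(\{\sigma^2\})$, and $R^{\sigma^2}\equiv1$. So when \eqref{C} fails $\pi_t\to pc/x$, and (ii) follows from \eqref{pi}.
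\end{proof}

The next result is the main step. It describes when a martingale can remain between the two payoffs forever.

\begin{pro}\label{key}
\begin{itemize}
\item[(i)] If \eqref{C} holds, then $\hat\tau<\infty$ a.s. If in addition $\mu((-\infty,0))=0$, then $\tau_*<\infty$ a.s.
\item[(ii)] If \eqref{C} fails and $\QQ(\hat\tau=\infty)>0$, then $K-\eps_0\le c\le K$.
\end{itemize}
\end{pro}
\begin{proof}
\emph{Step 1.} Let $\eta$ be a stopping time and $q_t:=\QQ(\eta<\infty|\CF_t)$. By L\'evy's theorem $q_t\to0$ on $\{\eta=\infty\}$. Below, $t>0$ is rational and $T\ge1$ is an integer. We work on $\{t<\eta\}$ and put $\zeta=\eta\wedge(t+T)$.

The process $\mathcal E^\delta_s:=e^{\delta s}\ell^\delta_{t+s}/\ell^\delta_t$ is a martingale with second moment $e^{\delta^2s/\sigma^2}$. We have
\[
\EE_t[\ell^\delta_t-\ell^\delta_\zeta]=\ell^\delta_t\int_0^T\delta e^{-\delta s}\,\EE_t[\mathcal E_s^\delta\ind{t+s<\eta}]\,ds=\ell^\delta_t(1-e^{-\delta T})\chi(\delta),
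\]
where $\chi=\chi_{t,T}\in[0,1]$. By the Cauchy--Schwarz inequality, $1-\chi(\delta)\le e^{\delta^2T/2\sigma^2}\sqrt{q_t}$. Integrating over $\delta$ gives
\begin{equation}\label{f}
\frac x{\Gamma_t}\EE_t[L_t-L_\zeta]=f^+_T-f^-_T,\qquad f^\pm_T:=\int_{\{\pm\delta>0\}}|1-e^{-\delta T}|\,\chi\,d\nu_t .
\end{equation}
These integrals are finite because $\mu_t$ has Gaussian tails. Set
\[
a_t:=\int_{\{\delta>0\}}(\delta\wedge1)\,d\nu_t,\qquad b_t:=\nu_t((-\infty,0)).
\]
On $\{\eta=\infty\}$ we have $\chi\to1$ uniformly on $[-m,m]$ as $t\to\infty$. On that event Lemma \ref{conc} therefore gives, for each $T$ and all large $t$,
\begin{equation}\label{four}
f_1^+\ge\tfrac12a_t,\qquad f_T^+\le Ta_t,\qquad f_1^-\le e^mb_t,\qquad f_T^-\ge\tfrac12(e^{\alpha T}-1)b_t .
\end{equation}

For $s\le T$ we have $L_{t+s}\le\int e^{T|\delta|}\ell^\delta_t\mathcal E^\delta_s\,\mu(d\delta)$ and $\Gamma_{t+s}\le\Lambda_{t+s}$. Conditionally on $\CF_t$ both majorants are martingales. Hence optional sampling on $[t,\zeta]$ is valid for local submartingales lying between $H^1$ and $H^2$.

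\emph{Step 2.} Take $\eta=\hat\tau$ and $u:=(xL-N)/\Gamma$, so that $|u|\le C_0$ on $[0,\hat\tau]$. From $N_t=\EE_tN_\zeta$ and \eqref{f} we obtain
\begin{equation}\label{u}
|u_t-f_T^++f_T^-|\le C_0\,\EE_t[\Gamma_\zeta]/\Gamma_t\le C_0 .
\end{equation}
Thus $|f^+_T-f^-_T|\le2C_0$. By \eqref{four}, on $\{\hat\tau=\infty\}$ and for large $t$,
\[
a_t\le4C_0+2e^mb_t,\qquad\big(\tfrac12(e^{\alpha T}-1)-2Te^m\big)b_t\le(2+4T)C_0 .
\]
Since $T$ is arbitrary, $b_t\to0$ and $a_t$ stays bounded. Then $L^-_t/L_t=b_t/S_t\to0$. As the supermartingale $L^+$ has bounded paths, so does $L$. Consequently $\int_FR^\delta_t\,d\mu=L_t\nu_t(F)/x$ stays bounded for each compact $F\not\ni0$, first along rational times and then, by continuity, along all times. Under \eqref{C}, Proposition \ref{dich} forces $\QQ(\hat\tau=\infty)=0$.

Now let $\mu((-\infty,0))=0$ and $\eta=\tau_*$. Then $b_t=f^-_T=0$, and the inequality $U_t\le\EE_tU_\zeta$ with \eqref{H} gives $f_1^+\le2C_0$. So $a_t$ stays bounded on $\{\tau_*=\infty\}$, and we conclude in the same way. This proves (i).

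\emph{Step 3.} Suppose that \eqref{C} fails and take $\eta=\hat\tau$. On $\{\hat\tau=\infty\}$, Proposition \ref{dich} gives $f^+_T\to c(1-e^{-\sigma^2T})$ and $f_T^-\to0$. Separating the contribution of $\delta=0$ to $\Lambda_{t+T}/\Lambda_t$, and applying Cauchy--Schwarz to it, we find on the same event
\[
\frac{\EE_t\Gamma_\zeta}{\Gamma_t}\le e^{-rT}+\EE_t\Big[\frac{\Lambda_{t+T}}{\Lambda_t}\ind{\hat\tau<\infty}\Big]\le e^{-rT}+e^{\sigma^2T/2}\sqrt{q_t}+\frac{\Pi_t}{S_t}\longrightarrow e^{-rT}.
\]
Letting $t\to\infty$ and then $T\to\infty$ in \eqref{u} shows that $u_t\to c$. On the other hand, \eqref{band} gives $u_t\in[K-\eps_0,K]$ whenever $S_t\ge K$. This proves (ii).
\end{proof}

\section{Existence and non-existence of Nash equilibria}\label{s6}

We first determine when the hitting times form an equilibrium.

\begin{thm}\label{T1}
Let $r,\sigma,K,\eps_0>0$ and let $\mu$ be any probability on $\RR$. The pair $(\tau_*,\gamma_*)$ is a saddle point for every $x>0$ if and only if both of the following hold:
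\begin{itemize}
\item[(a)] $\mu((-\infty,0))=0$;
\item[(b)] either $p=0$, or $p>0$ and \eqref{C} holds.
\end{itemize}
In all other cases $M(\tau_*,\infty)/V\to0$ as $x\downarrow0$.
\end{thm}
\begin{proof}
Assume (a) and (b). Fix $\gamma$ and let $\eta=\tau_*\wedge\gamma$. Stopped at $\eta\wedge\rho_n$, the process $U$ is a bounded submartingale, so
\[
V\le M(\tau_*,\gamma)+x\,\EE[L_{\rho_n}\ind{\rho_n<\eta}]+C_0\EE\Gamma_{\rho_n}.
\]
By (a), $L$ is a supermartingale and Lemma \ref{leak} applies. We get $V\le M(\tau_*,\gamma)+xp\,\QQ(\tau_*=\infty)$. The last term vanishes by (b) and Proposition \ref{key}. So $\tau_*$ is optimal.

Suppose that (a) fails. Then $V/x\to\infty$ as $x\downarrow0$, by \eqref{low}. For $x<K$, Lemma \ref{buyer}(ii) and $H^1\le xL\ind{S>K}$ give
\[
M(\tau_*,\infty)\le x\big(1+p+\EE L^+_{\tau_*}\big)\le2x .
\]

Suppose finally that (a) holds and (b) fails. By Lemma \ref{buyer}(i), \eqref{pi} and Proposition \ref{dich}(ii),
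\[
\QQ(\tau_*<\infty)\le\QQ\big(x\pi^*\ge p(K\wedge\eps_0)\big)\to0\qquad\text{as }x\downarrow0 .
\]
For $\delta>0$ the variable $\sup_t\ln\ell^\delta_t$ is exponential with rate $1+2\sigma^2/\delta$, so $\sup_t\ell_t^\delta$ is integrable. Hence $\EE\ell^\delta_{\tau_*}\to0$ for each $\delta\ge0$. Since $\EE\ell^\delta_{\tau_*}\le1$, we obtain $M(\tau_*,\infty)\le x\EE L_{\tau_*}=o(x)$. But $V\ge p\eps_0x/(K+\eps_0)$ by \eqref{low}.
\end{proof}

We now allow arbitrary stopping times. We call $(r,\sigma,\mu)$ \emph{resonant} if $p>0$, condition \eqref{C} fails, $r=\sigma^2$ and $\mu(\{\sigma^2\})>0$.

\begin{thm}\label{T2}
Let $r,\sigma,K,\eps_0>0$ and let $\mu$ be any probability on $\RR$.
\begin{itemize}
\item[(i)] If $p=0$, or if $p>0$ and \eqref{C} holds, then $(\hat\tau,\gamma_*)$ is a saddle point for every $x$.
\end{itemize}
Suppose now that $p>0$ and \eqref{C} fails, and let $c$ be as in \eqref{c}.
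\begin{itemize}
\item[(ii)] If $c\notin[K-\eps_0,K]$, then $(\hat\tau,\gamma_*)$ is a saddle point.
\item[(iii)] If $\eps_0>K$, or if $\eps_0=K$ and $\mu((-\infty,0))=0$, then for all sufficiently small $x$ there is no saddle point.
\end{itemize}
In particular, for non-resonant data with $\eps_0\ne K$, a saddle point exists for every $x$ if and only if $\eps_0<K$, or $p=0$, or \eqref{C} holds.
\end{thm}
\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{crit} and Proposition \ref{key}. For (iii), take $c_0$ from Lemma \ref{seller}(i) if $\eps_0>K$, and $c_0=K$ otherwise. For small $x$ the event $\{x\pi^*/p<K\wedge c_0\}$ has positive probability. On it $\tau_*=\bar\gamma=\infty$, by \eqref{pi} and Lemmas \ref{buyer} and \ref{seller}. Now apply \eqref{never} and Theorem \ref{crit}. For the last assertion, note that $c=0$ when \eqref{C} fails and the data are not resonant.
\end{proof}

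\section{The two-point prior}\label{s7}

In this section $\mu(\{\delta_0\})=y=1-p$, with $\delta_0>0$ and $y\in(0,1)$. We write $Y_t=\mu_t(\{\delta_0\})$ and $V(x,y)$ for the value. By \cite[Lemmas 3.1 and 4.2]{DGV}, which hold for all parameters, the exercise set $\CS_1=\{(x,y):V(x,y)=G_1(x)\}$ is closed and is stable under increasing $x$. As in \cite[Sec.~5]{DGV}, a direct computation gives
\begin{equation}\label{curve}
S_t=e^{kt}\,\mathsf x(Y_t),\qquad k:=r-\frac{\sigma^2+\delta_0}2,\qquad\mathsf x(y'):=x\Big(\frac{y(1-y')}{y'(1-y)}\Big)^{\sigma^2/\delta_0}.
\end{equation}
The four cases below exhaust the parameter space.

\begin{thm}\label{T3}
\begin{itemize}
\item[(i)] Let $r\ge r_c(\delta_0)$, excluding $r=\sigma^2=\delta_0$. Then $(\tau_*,\gamma_*)$ is a saddle point for every $(x,y)$. For all other parameters and every $y$, this pair is not a saddle point when $x$ is small.
\item[(ii)] Let $r<r_c(\delta_0)$ and $\eps_0<K$. Then $(\hat\tau,\gamma_*)$ is a saddle point for every $(x,y)$.
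\item[(iii)] Let $r<r_c(\delta_0)$ and $\eps_0\ge K$. A saddle point exists if and only if either $(x,y)\in\CS_1$, or $k\ge0$ and $(\mathsf x(y'),y')\in\CS_1$ for some $y'\in(0,y)$.
\item[(iv)] Let $r=\sigma^2=\delta_0$, so that $c=xy/(1-y)$, and put $\kappa=K-\eps_0$. There is no saddle point if and only if $\kappa<c\le K$ and at least one of the following holds:
\[
c\,\eps_0\ge K\kappa,\qquad\qquad x>s_0:=K\vee\frac{c\kappa}{2(c-\kappa)} .
\]
\end{itemize}
\end{thm}
\begin{proof}
[\emph{Proof of (i) and (ii)}] We have $I_-=0$. If $r>r_c(\delta_0)$, then $\delta_0<\delta_+$ and \eqref{C} holds. If $r<r_c(\delta_0)$, then $h_+$ grows linearly and \eqref{C} fails. If $r=r_c(\delta_0)$, then $h_+$ is constant, so $I_+=\infty$ unless $v_+=0$, that is, unless $r=\sigma^2=\delta_0$. This is also the only resonant case. Now apply Theorems \ref{T1} and \ref{T2}.

[\emph{Proof of (iii)}] By Lemma \ref{seller}(ii), \eqref{never} and Theorem \ref{crit}, a saddle point exists if and only if $\tau_*<\infty$ a.s. Suppose that $k\ge0$ and $(\mathsf x(y'),y')\in\CS_1$ with $y'<y$. Since $Y_t\to0$, the process $Y$ hits $y'$, and at that time $S\ge\mathsf x(y')$. So the stated condition is sufficient.

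Assume that it fails, and let $\Phi=Y/(1-Y)$. The process $S\Phi$ is a multiple of $R^{\delta_0}$, so its logarithm is a (possibly degenerate) Brownian motion with negative drift. From any state with $S\Phi<K$ it stays below $K$ forever with positive probability. In that event $\Pi=SY<K$, and $\CS_1$ is not reached by Lemma \ref{buyer}(i). It is thus enough to reach $\{S\Phi<K\}$ before $\tau_*$ with positive probability. Now $\ln\Phi$ is a non-degenerate Brownian motion with drift and $\CS_1$ is closed. By the support theorem it suffices to exhibit one continuous path of $Y$ that does this.

If $k<0$, take $Y\equiv y$. Then $S_t=xe^{kt}$ decreases to $0$ and $(S,Y)$ stays outside $\CS_1$. If $k\ge0$, then
\[
0<r_c(\delta_0)-\frac{\sigma^2+\delta_0}2=\frac{(\delta_0-\sigma^2)(\delta_0+2\sigma^2)}{2\sigma^2}.
\]
So $\delta_0>\sigma^2$, and $\mathsf x(y')y'/(1-y')<K$ for some $y'<y$. The compact arc $\{(\mathsf x(z),z):y'\le z\le y\}$ does not meet $\CS_1$. By \eqref{curve}, a path that decreases from $y$ to $y'$ in a short enough time has the required property.

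[\emph{Proof of (iv)}] By Theorem \ref{T2}(ii) we may assume $\kappa\le c\le K$. Here $\ell^{\delta_0}=x/S$, so $H^i=xp\,f_i(S)$ with $f_i(s)=(1+c/s)G_i(s)/s$. On $(0,K]$ we have $f_1=0$, and $f_2$ is decreasing. For $s\ge K$ we have $f_i(s)=1+g_i(s)/s^3$, where
\[
g_1(s)=(c-K)s^2-cKs,\qquad g_2(s)=(c-\kappa)s^2-c\kappa s .
\]
The function $g_1$ is negative and decreasing, and $g_2(K)=K(c\eps_0-K\kappa)$.

Suppose first that $c\eps_0\ge K\kappa$, which forces $c>\kappa$. Then $f_1<1\le f_2$ everywhere. Uniqueness in Proposition \ref{refl} gives $U=N\equiv xp$. Hence $\hat\tau=\infty$ and there is no saddle point.

Suppose now that $c\eps_0<K\kappa$, and put $s_0=\infty$ if $c=\kappa$. Define
\[
f(s)=f_2(s\vee K)\ \text{ for }s\le s_0,\qquad f(s)=1+g_2(s_0)/s^3\ \text{ for }s>s_0 .
\]
When finite, $s_0$ minimises $g_2$ on $[K,\infty)$, and $g_1(s)\le g_1(s_0)<g_2(s_0)<0$ for $s\ge s_0$. Therefore $f_1<f\le f_2$.

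Consider $f$ as a function of $\xi=s^{-3}$. It is constant for $s<K$ and affine with slope $g_2(s_0)$ for $s>s_0$. For $K<s<s_0$ its first two derivatives are
\[
\tfrac13s\big((c-\kappa)s-2c\kappa\big)<0,\qquad\tfrac29s^4\big(c\kappa-(c-\kappa)s\big)>0 .
\]
The slopes agree at $s_0$ if $K<s_0<\infty$, and at $\xi=K^{-3}$ the slope jumps up to $0$. So $f$ is convex in $\xi$, and the support of its second derivative is $\{K\le s\le s_0\}$.

The process $S^{-3}$ is a martingale. By the It\^o--Tanaka formula and uniqueness, $U=xpf(S)$, $\tau_*=\infty$, and $\bar\gamma$ is the entry time of $S$ into $[K,s_0]$. Since $\ln S$ has positive drift, $\bar\gamma$ is a.s.\ finite if and only if $x\le s_0$. We conclude by \eqref{never} and Theorem \ref{crit}.
\end{proof}

\section{Concluding remarks}\label{s8}

The threshold has a simple meaning. For the two-point prior, $\Pi_t=S_tY_t$ is the expected present value of all future dividends, which the buyer forgoes by never exercising. Under $\QQ$ the price grows at exponential rate $r+\sigma^2/2$, while the belief decays at rate $\delta_0+\delta_0^2/2\sigma^2$. The difference of these rates is $r-r_c(\delta_0)$.

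Theorems \ref{crit}, \ref{T1} and \ref{T3} cover all parameter values. Theorem \ref{T2} decides whether an equilibrium exists for every $x$, except in two borderline situations, neither of which remains open for the two-point prior. One is that of general resonant data with $\eps_0<K$. The other is $\eps_0=K$ when $p>0$, \eqref{C} fails and $\mu$ charges $(-\infty,0)$. The criterion of Theorem \ref{crit} applies there, but we have not made it explicit. Theorem \ref{T3}(iv) suggests that, at resonance, doing so requires the position of the free boundaries. We have not studied regularity of the value function for general priors.

\appendix
\section{Proof of Proposition \ref{refl}}\label{appA}

A non-negative continuous local submartingale $X\le\eps_0\Gamma$ vanishes identically, because $\EE X_{t\wedge\rho_n}\le\eps_0\EE\Gamma_{\rho_n}\to0$. Let $U,U'$ be two solutions. On $\{U>U'\}$ we have $U>H^1$ and $U'<H^2$, so the finite variation part of $U-U'$ is non-decreasing there. By Tanaka's formula and symmetry, $|U-U'|$ is a local submartingale. This gives uniqueness. The same argument applied to $(Z-U)^+$ or $(U-Z)^+$ gives the two comparisons.

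For existence we use the theorem of Hamad\`ene and Hassani \cite{HH}, with zero generator. It concerns a Brownian filtration on a bounded interval, two continuous adapted barriers with square integrable suprema that are strictly ordered at all times, and a terminal variable lying between them. It provides a process with that terminal value and with a decomposition as in Proposition \ref{refl}.

Let $U^n$ be this process on $[0,n]$ for the barriers $H^i_{\cdot\wedge\rho_n}$ and the terminal value $H^1_{\rho_n}$. For $j\ge i\ge n$, the process $|U^i-U^j|$ stopped at $\rho_i$ is a bounded submartingale. Hence $\EE|U^i_{\rho_n}-U^j_{\rho_n}|\le\eps_0\EE\Gamma_{\rho_i}$, and $U^j_{\rho_n}$ converges in $L^1$ to some $\xi_n\in[H^1_{\rho_n},H^2_{\rho_n}]$.

Let $\tilde U^n$ be the solution on $[0,n]$ with barriers $H^i_{\cdot\wedge\rho_n}$ and terminal value $\xi_n$. The process $U^j_{\cdot\wedge\rho_n}$ is a solution for the same barriers. So for every stopping time $\eta\le n$,
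\[
\EE|U^j_{\eta\wedge\rho_n}-\tilde U^n_\eta|\le\EE|U^j_{\rho_n}-\xi_n|\to0\qquad\text{as }j\to\infty .
\]
It follows that $\tilde U^{n+1}=\tilde U^n$ on $[0,\rho_n]$. Their decompositions also agree there, since $dA^+$ and $dA^-$ are mutually singular. Pasting these processes gives $U$. \qed

\section{Proof of Lemma \ref{test}}\label{appB}

We adapt the classical discretisation argument (cf.\ \cite{Er}). Replacing $g$ by $g\wedge t^{2/3}$ preserves the hypotheses and the convergence or divergence of $I$. Since $W_t=o(t^{2/3})$, it suffices to treat this function. So we assume $\phi^2\le t^{1/3}$. The hypotheses say that $\ln\phi$ is $\frac12$-Lipschitz in $\ln t$. We shall use that the tail $\sigma$-field of $W$ is trivial.

Suppose that $\phi(t_n)\le C$ along some sequence $t_n\to\infty$. Then $I=\infty$. The events $\{W_{t_n}\ge(2C+1)\sqrt{t_n}\}$ all have the same positive probability, so a.s.\ infinitely many occur, and the claim follows.

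We may thus assume $\phi\to\infty$. Choose $t_1$ with $\phi\ge2$ on $[t_1,\infty)$ and define
\[
\phi_n=\phi(t_n),\qquad \ln t_{n+1}=\ln t_n+\phi_n^{-2},\qquad w_n=\phi_n^{-1}e^{-\phi_n^2/2}.
\]
Then $t_n\to\infty$ and $|\phi^2-\phi_n^2|\le2$ on $[t_n,t_{n+1}]$. So $I<\infty$ if and only if $\sum w_n<\infty$. Below, $C$ and $c'$ denote positive absolute constants.

\emph{Step 1: $I<\infty$.} On $[t_n,t_{n+1}]$ we have
\[
(1-2t^{-1/3})g(t)\ge(1-2\phi_n^{-2})g(t_n)\ge\sqrt{t_{n+1}}\,(\phi_n-3/\phi_n).
\]
By the reflection principle, $W$ exceeds the last quantity before time $t_{n+1}$ with probability at most $Cw_n$. By the Borel--Cantelli lemma, $W_t\le(1-2t^{-1/3})g(t)$ for large $t$. Since $t^{-1/3}g(t)\to\infty$, the first claim follows.

\emph{Step 2: $I=\infty$.} Let $\xi_n=W_{t_n}/\sqrt{t_n}$ and $E_n=\{\phi_n+2/\phi_n\le\xi_n\le2\phi_n\}$. Then $c'w_n\le\QQ(E_n)\le w_n$, and on $E_n$
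\[
W_{t_n}-(1+t_n^{-1/3})g(t_n)\ge\sqrt{t_n}/\phi_n\ge t_n^{1/3}.
\]
It is enough to show that infinitely many $E_n$ occur with positive probability.

The correlation of $\xi_n$ and $\xi_j$ is $\varrho=e^{-d/2}$, where $d=|\ln(t_n/t_j)|$. If $\varrho\phi_n\phi_j\le1$, then $\varrho\le1/4$. On the rectangle defining $E_n\cap E_j$, the joint density is then at most $C$ times the product of the marginals. So $\QQ(E_n\cap E_j)\le Cw_nw_j$.

For the remaining pairs put $\psi=(\phi_n+\phi_j)/2$, and note that $d\le2\ln(\phi_n\phi_j)\le4\psi^2$. Let $\Psi$ be the standard Gaussian tail. Considering $\xi_n+\xi_j$, and using that $e^{u^2/2}\Psi(u)$ decreases, we get
\[
\QQ(E_n\cap E_j)\le\Psi\Big(\psi\sqrt{\tfrac2{1+\varrho}}\Big)\le(w_n+w_j)\,e^{-\psi^2(1-\varrho)/4}.
\]
If $d\le1$, the values of $\phi$ between $t_n$ and $t_j$ are comparable, so the exponential is at most $e^{-c'|n-j|}$. If $1<d\le4\psi^2$, it is at most $C\phi_j^{-2}e^{-c'd}=C\ln(t_{j+1}/t_j)\,e^{-c'd}$. In both ranges its sum over $j$ is bounded uniformly in $n$. By symmetry in $n$ and $j$,
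\[
\sum_{n,j\le l}\QQ(E_n\cap E_j)\le C\Big(\sum_{n\le l}w_n\Big)^2+C\sum_{n\le l}w_n .
\]
Since $\sum\QQ(E_n)=\infty$, the Kochen--Stone lemma \cite{KS} gives
\[
\QQ(E_n\text{ infinitely often})\ge\limsup_{l\to\infty}\frac{\big(\sum_{n\le l}\QQ(E_n)\big)^2}{\sum_{n,j\le l}\QQ(E_n\cap E_j)}>0 .
\]
This completes the proof. \qed

\end{document}
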